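\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\mm}{\mathbf m}
\newcommand{\oo}{\mathbf o}
\newcommand{\zz}{\mathbf z}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

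\title[Spacetime mean curvature flow in hyperboloidal initial data sets]{Volume preserving spacetime mean curvature flow in asymptotically hyperboloidal initial data sets with timelike energy-momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove long time existence and exponential convergence of the volume preserving spacetime mean curvature flow in asymptotically hyperboloidal initial data sets with future timelike energy-momentum, in every dimension $n+1\geq3$ and for every decay order $\tau>\frac{n+1}2$. The initial hypersurface has to be large, but it need not be nearly round or nearly centered. The limit depends only on the enclosed volume, and the limits foliate the end by hypersurfaces of constant spacetime mean curvature (STCMC). For arbitrary energy-momentum, we show that the barycenter follows to leading order the gradient flow of the energy on hyperbolic space. This extends a theorem of Tenan on the evolution of the Neves-Tian spheres in three-dimensional data close to the anti-de Sitter-Schwarzschild hyperboloid.
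\end{abstract}

\maketitle

\section{Introduction}

An initial data set $(M,\bar g,\bar K)$ of dimension $n+1\ge3$ is \emph{asymptotically hyperboloidal} if both $\bar g$ and $\bar K$ approach the metric of the hyperbolic space $\Hy\subset\R^{1,n+1}$ at infinity. Such data describe slices of an isolated system which reach null infinity. If the order of decay exceeds $\frac{n+1}2$ and the matter fields decay suitably, they have an energy-momentum vector $\mm\in\R^{1,n+1}$, see \cite{CH}, \cite{DS}. When $\mm$ is future timelike, its length $m$ is the mass, and $\zz=\mm/m\in\Hy$ is the center of mass of Cederbaum-Cortier-Sakovich \cite{CCS}.

Let $\Sigma\subset M$ be a closed hypersurface with induced metric $g$, outer normal $\nu$ and mean curvature $H$, and let $P=\tr_g\bar K$. If $H>|P|$, its \emph{spacetime mean curvature} is $\cH=\sqrt{H^2-P^2}$. Writing $\hbar$ for the mean value of $\cH$, we study the \emph{volume preserving spacetime mean curvature flow}
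\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=-(\cH-\hbar)\nu .
\end{equation}

Huisken-Yau \cite{HY} used a volume preserving flow to construct constant mean curvature (CMC) foliations of asymptotically Schwarzschildean ends, and Rigger \cite{Ri} carried their method to the anti-de Sitter-Schwarzschild case. With elliptic methods, Neves-Tian \cite{NT1}, \cite{NT2} treated asymptotically hyperbolic $3$-manifolds with positive mass aspect function, and Nerz \cite{Ne} those of order $\tau>\frac52$ with timelike mass vector. Volume preserving flows of horospherically convex hypersurfaces in $\Hy$ itself are studied in \cite{CM}, \cite{BP}, \cite{ACW}. STCMC foliations were introduced by Cederbaum-Sakovich \cite{CS} for asymptotically Euclidean data, where Tenan \cite{T1} recovered them by means of \eqref{flow}. For lightcones, see Kr\"oncke-Wolff \cite{KW1}, \cite{KW2}.

The result closest to ours is Tenan's \cite[Thm.~1.1]{T2}. There $n=2$, both $\bar g$ and $\bar K$ agree with an anti-de Sitter-Schwarzschild metric of positive mass up to $O(e^{-5r})$, and \eqref{flow} is shown to converge when it starts from a leaf of the Neves-Tian foliation. An extension to positive mass aspect functions is expected in that paper, which also reports on a forthcoming construction of STCMC foliations by Ellithy, Lundberg and Sakovich.

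We need no mass aspect function, and we allow the following initial hypersurfaces. Let $r_a$ be the hyperbolic distance from $a\in\Hy$, let $r$ be the distance from the origin $\oo$, and let $D$ be the connection of the unit sphere $(\Sn,g_0)$.

\begin{dfn}\label{class}
Let $\Lambda\ge2$, $\sigma>1$ and $a\in\Hy$. We write $\Sigma\in\cB_{\sigma,a}(\Lambda)$ if $\Sigma$ is a radial graph $\{\sinh r_a=\sigma e^u\}$, with $u\in C^\infty(\Sn)$ and $H>|P|$, such that
\begin{equation*}
|u|\le\Lambda,\qquad |Du|\le\Lambda\sigma,\qquad \Lambda^{-1}\le\frac{\sigma\cH}n\le\Lambda,\qquad r(a)\le(1-\Lambda^{-1})\log\sigma .
\end{equation*}
\end{dfn}

The constant $\Lambda$ is arbitrary, so none of these is a smallness condition. The second says that $\Sigma$ is uniformly star-shaped, and the last amounts to a bound for $\max_\Sigma r/\min_\Sigma r$. Every metric $e^{2u}g_0$ of positive scalar curvature is a limit of rescaled induced metrics of hypersurfaces in such a class (Proposition \ref{shapes}).

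Below, $\sigma_\Sigma$ is the area radius of $\Sigma$ and $a(t)$ is the barycenter of the evolving hypersurface $\Sigma_t$, see Definition \ref{round}. The constants $C$ and $\sigma_0$ depend only on $\Lambda$ and the data, and $o(1)$ tends to zero as $\sigma\to\infty$, uniformly in $a$, $\Sigma$ and $t$.

\begin{thm}\label{main}
Let $(M,\bar g,\bar K)$ be asymptotically hyperboloidal of order $\tau>\frac{n+1}2$, as in Definition \ref{data}, with future timelike energy-momentum. If $\Sigma\in\cB_{\sigma,a}(\Lambda)$ and $\sigma\ge\sigma_0$, then the solution $\Sigma_t$ of \eqref{flow} with $\Sigma_0=\Sigma$ exists for all $t\ge0$. It satisfies $\dist(a(t),\zz)\le\dist(a,\zz)+C$ and
\begin{equation}\label{rate}
\|\cH-\hbar\|_{L^\infty(\Sigma_t)}\le\frac C\sigma\exp\Big(-(1-o(1))\frac{n(n+1)m}{\sigma_\Sigma^n}\,t\Big),
\end{equation}
and it converges smoothly to a STCMC hypersurface as $t\to\infty$.
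\end{thm}

The data of \cite{T2} have order $3$, and the Neves-Tian leaves lie in $\cB_{\sigma,\oo}(2)$; see also Remark \ref{close}. The exponent in \eqref{rate} is that of the slowest mode of the linearized flow in the anti-de Sitter-Schwarzschild hyperboloid. The limit is identified as follows.

\begin{cor}\label{foliation}
For data as in Theorem \ref{main}, the complement of a compact set is foliated by STCMC spheres $\Sigma^V$, indexed by the enclosed volume $V$, whose barycenters tend to $\zz$. For $\sigma\ge\sigma_0$, every STCMC hypersurface in $\cB_{\sigma,a}(\Lambda)$ is a leaf, and the flow in Theorem \ref{main} converges to the leaf enclosing the same volume as $\Sigma$.
\end{cor}

Our last result explains the assumption on $\mm$. Let $E(a)=-\langle\mm,a\rangle$ be the energy measured by the observer $a\in\Hy$.

\begin{thm}\label{drift}
Let $(M,\bar g,\bar K)$ be asymptotically hyperboloidal of order $\tau>\frac{n+1}2$, with arbitrary $\mm$, and let $\Sigma\in\cB_{\sigma,a}(\Lambda)$ with $\sigma\ge\sigma_0$. There is $t_1\le C\sigma\log\sigma$ such that the flow exists on $[0,t_1]$ with $\dist(a(t),a)\le C$, and the following holds after $t_1$. As long as $r(a(t))<(1-\frac1{2\Lambda})\log\sigma$, the flow continues, $\Sigma_t$ lies within distance $o(1)$ of $\{\sinh r_{a(t)}=\sigma_\Sigma\}$, and
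\begin{equation}\label{law}
\frac{da}{dt}=-\frac{n(n+1)}{\sigma_\Sigma^n}\Big(\nabla E(a(t))+o(1)\,e^{r(a(t))}\Big).
\end{equation}
If $\mm\ne0$ is not future timelike, there are a fixed $a\in\Hy$ and initial hypersurfaces in $\cB_{\sigma,a}(2)$ for which $\sup_t r(a(t))\to\infty$ as $\sigma\to\infty$.
\end{thm}

The lower bound for $\cH$ in Definition \ref{class} cannot be replaced by $\cH>0$ (Proposition \ref{breakdown}). We do not treat hypersurfaces so far off-center that $\min_\Sigma r=o(\log\sigma)$.

The proof separates two time scales. For $t$ of order $\sigma$, the flow is close to a conformal flow on $\Sn$ by the square root of the scalar curvature, which makes $\Sigma_t$ round. For $t$ of order $\sigma^n$, the round hypersurface drifts according to \eqref{law}, in analogy with the small bubbles of Alikakos-Freire \cite{AF}. For slowly decaying data, the ambient error terms are pointwise much larger than the mass term, and they may even exceed $\cH^2$. However, the constraint equations put their leading part in divergence form. We therefore work with weak formulations, in which the errors that affect the drift become quadratic.

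\section{Preliminaries and notation}

\subsection{Initial data sets and energy-momentum}
Let $\Hy=\{z\in\R^{1,n+1}:\langle z,z\rangle=-1,\ z^0>0\}$, with metric $b$. Polar coordinates about $a$ are given by $z=\cosh r_a\,a+\sinh r_a\,x$, with $x\in\Sn\subset T_a\Hy$. We set $z_v=\langle z,v\rangle$, $x_v=\langle x,v\rangle$ and $\omega_n=|\Sn|$. The energy and momentum densities are defined by $2\bar\mu=\bar R+(\tr\bar K)^2-|\bar K|^2$ and $\bar J=\dv\bar K-d\tr\bar K$. The next definition follows \cite{DS}.

\begin{dfn}\label{data}
A smooth initial data set is \emph{asymptotically hyperboloidal of order $\tau$} if the complement of a compact set is identified with $\{r>r_0-1\}\subset\Hy$ so that $\bar e=\bar g-b$ and $\bar k=\bar K-\bar g$ satisfy, for some $\bar c,\tau_0>0$,
\begin{equation*}
\sum_{j\le2}|(\nabla^b)^j\bar e|_b+\sum_{j\le1}|(\nabla^b)^j\bar k|_b\le\bar ce^{-\tau r},\qquad |\bar\mu|+|\bar J|_b\le\bar ce^{-(n+1+\tau_0)r}.
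\end{equation*}
\end{dfn}

We always assume $\tau>\frac{n+1}2$. Decreasing $\tau$ and increasing $r_0$, we also assume $\tau<n$, $2\tau\le n+1+\tau_0$ and $|\bar e|_b\le\frac12$. Enclosed volumes are measured from $\{r=r_0\}$. Define
\begin{equation*}
\pi=\bar k-(\tr\bar k)\bar g,\qquad T=\Ric-\tfrac12\big(\bar R+n(n-1)\big)\bar g+(n-1)\pi .
\end{equation*}
Both tensors are $O(e^{-\tau r})$. The definitions and the Bianchi identity give
\begin{equation}\label{TT}
\dv\pi=\bar J,\qquad \dv T=(n-1)\bar J,\qquad \tr T=-(n-1)\bar\mu+O(|\bar k|^2),
\end{equation}
and these three quantities are $O(e^{-2\tau r})$.

\begin{lem}\label{flux}
Let $Y$ be a conformal Killing field of $b$, and let $\|Y\|=\sup e^{-r}(|Y|+|\nabla^bY|)$. There is a number $\mathcal T(Y)=O(\|Y\|)$ such that, for every closed hypersurface $\Sigma$ enclosing $\{r\le R\}$ with $R\ge r_0$,
\begin{equation*}
\int_\Sigma T(Y,\nu)\,d\mu=\mathcal T(Y)+O\big(\|Y\|e^{(n+1-2\tau)R}\big).
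\end{equation*}
If $Y$ is a Killing field, the analogous statement holds for $\pi$.
\end{lem}

\begin{proof}
The trace-free part of the Lie derivative of $\bar g$ along $Y$ is $O(\|Y\|e^{(1-\tau)r})$. By \eqref{TT}, $\dv(T(Y,\cdot))=O(\|Y\|e^{(1-2\tau)r})$, and we apply the divergence theorem. For a Killing field the whole Lie derivative obeys the first bound, so the trace of $\pi$ plays no role.
\end{proof}

The energy-momentum vector is given by
\begin{equation}\label{defm}
\mathcal T(\nabla^bz_v)=-n(n-1)\omega_n\langle\mm,v\rangle,\qquad v\in\R^{1,n+1}.
\end{equation}
We use \eqref{defm} as the definition. It agrees with the mass functional of \cite{DS}: the terms in $\pi$ coincide, and the metric terms coincide by Herzlich's formula for the mass through the Einstein tensor \cite{He}. Quadratic terms do not contribute to \eqref{defm}, so $\mm$ is linear in $(\bar e,\bar k)$. The anti-de Sitter-Schwarzschild hyperboloid
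\begin{equation}\label{ads}
\bar K=\bar g=(1+\varrho^2-2m\varrho^{1-n})^{-1}d\varrho^2+\varrho^2g_0,\qquad\varrho=\sinh r,
\end{equation}
has $\mm=m\oo$. The mass parameter of \cite{NT1}, \cite{T2} is $2m$.

\subsection{Spacetime curvatures}
Let $\Sigma$ be a hypersurface with $H>|P|$, second fundamental form $A$ and scalar curvature $R_g$. Let $K$ and $X$ be the restrictions of $\bar K$ and $\bar K(\nu,\cdot)$ to $T\Sigma$. A ring denotes the trace-free part. The form of the operator $\cL$ below is modelled on the stability operator of marginally trapped surfaces \cite{AMS}.

\begin{lem}\label{variation}
We have
\begin{equation}\label{gauss}
R_g=\tfrac{n-1}n\cH^2-2T(\nu,\nu)-|\mathring A|^2+\tfrac{n-1}n(P-n)^2 .
\end{equation}
Under a variation with velocity $\phi\nu$ we have $|\dot P|\le Ce^{-\tau r}(|\phi|+|\nabla\phi|)$ and
\begin{equation*}
\frac\cH H\dot\cH=\cL\phi:=-\Delta\phi-\frac PH\big(2X(\nabla\phi)+\phi\dv X\big)+\Big(\frac12R_g-\frac{n+1}{2n}\cH^2-Z\Big)\phi,
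\end{equation*}
where $|Z|\le C(e^{-2\tau r}+|\mathring A|^2)$.
\end{lem}

\begin{proof}
Since $\pi(\nu,\nu)=n-P$, \eqref{gauss} is the Gauss equation. Next, $\cH\dot\cH=H\dot H-P\dot P$, where
\begin{equation*}
\dot H=-\Delta\phi-(|A|^2+\Ric(\nu,\nu))\phi,\qquad \dot P=\phi\tr_g\bar\nabla_\nu\bar K+2X(\nabla\phi).
\end{equation*}
The Gauss equation and the constraints give
\begin{align*}
2(|A|^2+\Ric(\nu,\nu))&=2\bar\mu-R_g+\cH^2+|A|^2+|K|^2+2|X|^2-2P\bar K(\nu,\nu),\\
\tr_g\bar\nabla_\nu\bar K&=\dv X-\langle A,K\rangle+H\bar K(\nu,\nu)-\bar J(\nu).
\end{align*}
The terms in $\bar K(\nu,\nu)$ cancel, and the formula follows with
\begin{equation*}
Z=\bar\mu+|X|^2+\tfrac12|\mathring A|^2+\tfrac12|\mathring K|^2-\tfrac PH\big(\bar J(\nu)+\langle\mathring A,\mathring K\rangle\big).\qedhere
\end{equation*}
\end{proof}

\subsection{Large radial graphs}\label{graphs}
Let $\Sigma\in\cB_{\sigma,a}(\Lambda)$, with $\sigma$ large. The constants $C,c>0$ and the terms $o(1)$ depend only on $n,\tau,\bar c,r_0,\Lambda$, and $\asymp$ means equality up to bounded factors. We identify $\Sigma$ with $\Sn$. Function spaces, the norms $\|\cdot\|_q$, and pointwise norms of $D$-derivatives and of perturbations of metrics on $\Sn$ refer to $g_0$. We set
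\begin{equation*}
f=\frac{\sigma\cH}n,\qquad h=\frac{\sigma\hbar}n,\qquad\psi=f-h,\qquad\hat g=\sigma^{-2}g=e^{2u}g_0+\beta ,
\end{equation*}
and a hat marks the quantities of $\hat g$. The scalar curvature of $e^{2u}g_0$ is $n(n-1)Q[u]$, where
\begin{equation*}
Q[u]=e^{-2u}\big(1-\tfrac2n\Delta_0u-\tfrac{n-2}n|Du|^2\big).
\end{equation*}
In terms of $U=\int_0^ue^{(n-2)\xi/2}d\xi$, this reads
\begin{equation}\label{UQ}
-\Delta_0U=\tfrac n2e^{(n-2)u/2}\big(e^{2u}Q[u]-1\big).
\end{equation}

Put $\ell=e^{-r(a)}$ and $L=\sigma\ell$, so that $L\ge\sigma^{1/\Lambda}$. Let $\vartheta(x)$ be the angle at $a$ between $x$ and the direction of $\oo$ (any direction if $a=\oo$), and let $\chi=(1+\vartheta/\ell)^{-2\tau}$. The law of cosines $\cosh r=\cosh(r_a-r(a))+\sinh r_a\sinh r(a)(1-\cos\vartheta)$ gives
\begin{equation}\label{weight}
e^{-\tau r}\asymp(\ell e^{r_a})^{-\tau}\chi\qquad\text{for }r_a\ge r(a)+1 .
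\end{equation}
On $\Sigma$, the ambient errors thus have size $\eta:=L^{-\tau}\chi$. Since $2\tau>n$, we have $\|\chi\|_q\asymp\ell^{n/q}$ for $q\ge1$, and
\begin{equation*}
\|\sigma\eta\|_q\asymp\epsilon_q:=L^{1-\tau}\ell^{\frac nq-1}.
\end{equation*}
We fix $p>n$ by $1-\frac np=\frac1{2\Lambda}$. The effects of the mass will have size $\kappa:=\sigma^{1-n}e^{r(a)}$. Then
\begin{equation}\label{small}
\epsilon_2\le\epsilon_p\le L^{\frac32-\tau}=o(1),\qquad\kappa\le L^{-1},\qquad\epsilon_2^2=L^{n+1-2\tau}\kappa=o(\kappa).
\end{equation}
Finally, let
\begin{equation*}
\zeta=\sigma\eta+\sigma^{-1}(|D^2u|+|Du|^2),\qquad\Gamma=1+|Du|+\zeta .
\end{equation*}

\begin{lem}\label{graph}
For $\Sigma\in\cB_{\sigma,a}(\Lambda)$ the following hold.
\begin{enumerate}
\item $|Du|=o(\sigma)$.
\item $|P-n|\le C\eta$, $\ |\nu-\partial_{r_a}|\le C(\eta+|Du|/\sigma)$, $\ |\beta|\le C(\eta+|Du|^2/\sigma^2)$, and
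\begin{equation*}
|D\beta|+|DP|+|X|_{g_0}+\sigma|\mathring A|_g+\sigma|\dv_gX|\le C\zeta .
\end{equation*}
\item $\|\zeta\|_q\le C_q(\epsilon_q+\sigma^{-1}\|f-e^{-u}\|_q)$ for $1<q<\infty$. In particular, $\|\zeta\|_p=o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $P=n+O(\eta)$, so that
\begin{equation}\label{Hval}
H=n\sqrt{1+f^2/\sigma^2}+O(\eta)=n+o(1).
\end{equation}

(i) Suppose that $|Du|\ge c\sigma_j$ at points of hypersurfaces $\Sigma^j$ with $\sigma_j\to\infty$. Move these points isometrically to $(0,1)$ in the upper half-space model, with $\partial_{r_a}$ pointing down. The spheres about $a$ converge to horizontal planes, and $\bar g$ converges to $b$ in $C^2_{\rm loc}$. The $\Sigma^j$ are graphs of bounded slope and mean curvature, so they are locally bounded in $C^{1,\alpha}$ \cite[Thm.~13.1]{GT}. A subsequence converges in $C^1_{\rm loc}$ to the graph of some $w:\R^n\to(0,\infty)$, with $\log w$ and $\partial w$ bounded and $\partial w(0)\ne0$. By \eqref{Hval}, $w$ is a weak solution of
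\begin{equation*}
\dv(W^{-1}\partial w)=\frac nw(1-W^{-1}),\qquad W=\sqrt{1+|\partial w|^2}.
\end{equation*}
The right-hand side lies between $0$ and $C|\partial w|^2$. Hence, for large $N$, both $\sup w-w$ and $e^{-N\inf w}-e^{-Nw}$ are supersolutions of $\dv(W^{-1}\partial\,\cdot)$ with infimum zero. By the weak Harnack inequality \cite[Thm.~8.18]{GT}, their averages over large balls tend to zero. So $w$ is constant, a contradiction.

(ii) With $W=(1+|Du|^2/\cosh^2r_a)^{1/2}$, the fundamental forms of $\Sigma$ with respect to $b$ are
\begin{equation}\label{Ab}
\begin{aligned}
g_b&=\sigma^2e^{2u}g_0+\tanh^2r_a\,du^2,\\
WA_b&=\coth r_a\,g_b-\tanh r_a\,(D^2u-\tanh^2r_a\,du^2).
\end{aligned}
\end{equation}
Thus $A_b=W^{-1}\coth r_a\,g_b+O(\zeta/\sigma)$ in the norm of $g_b$. In this norm, $A-A_b$, $\nabla P$, $\dv_gX$ and the covariant derivative of $\bar e|_{T\Sigma}$ are bounded by $C\eta(1+|A_b|)\le C\zeta/\sigma$. The connections of $g_b$ and $g_0$ differ by $O(|Du|+\zeta)$ in the norm of $g_0$. The estimates follow.

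(iii) By (i) and \eqref{Ab},
\begin{equation*}
\sinh^2r_a\,(H_b-n\coth r_a)=-\Delta_0u-\tfrac{n-2}2|Du|^2+o(1)(|D^2u|+|Du|^2).
\end{equation*}
Since $\coth r_a=\sqrt{1+e^{-2u}/\sigma^2}$, comparison with \eqref{Hval} gives
\begin{equation*}
|\Delta_0U|\le C(|f-e^{-u}|+\sigma^2\eta)+o(1)(|D^2U|+|DU|^2).
\end{equation*}
The last term is absorbed using $\|D^2U\|_q\le C\|\Delta_0U\|_q$ and $\|DU\|_{2q}^2\le C\|U\|_\infty\|D^2U\|_q$.
\end{proof}

The Gauss equation \eqref{gauss} now becomes
\begin{equation}\label{gauss2}
\hat R=n(n-1)f^2-2\sigma^2T(\nu,\nu)+O(\zeta^2).
\end{equation}
The term $\sigma^2T(\nu,\nu)$ need not be bounded, but we show that it is small as a distribution. We use that, for every metric $\tilde g$ on $\Sn$,
\begin{equation}\label{scal}
R_{\tilde g}\,d\mu_{\tilde g}=\big[\dv_0(\mathsf a_1(\tilde g)D\tilde g)+\mathsf a_2(\tilde g)(D\tilde g,D\tilde g)+\mathsf a_3(\tilde g)\big]d\mu_0,
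\end{equation}
where the $\mathsf a_i$ are smooth functions of the value of $\tilde g$.

\begin{prp}\label{weak}
For $\Sigma\in\cB_{\sigma,a}(\Lambda)$ we have $\|\Gamma\|_p\le C$. Moreover, for $q\in\{2,p\}$ with conjugate exponent $q'$,
\begin{gather}
\Big|\sigma^2\int\phi\,T(\nu,\nu)\,d\hat\mu\Big|\le C\|\zeta\|_q\|\phi\|_{W^{1,q'}}\qquad\text{for all }\phi\in C^1(\Sn),\label{weakT}\\
-\Delta_0U=\tfrac n2e^{(n-2)u/2}(e^{2u}f^2-1)+\mathcal R,\qquad\|\mathcal R\|_{W^{-1,q}}\le C\|\zeta\|_q.\label{weakU}
\end{gather}
\end{prp}

\begin{proof}
Set
\begin{equation*}
\mathcal N(\phi)=\int\big(\zeta|D\phi|+\zeta\Gamma|\phi|+L^{1-n}\ell^{-2}\chi|\phi|\big)d\mu_0 .
\end{equation*}
Multiplying $\phi$ by a fixed power of $e^u$ changes $\mathcal N(\phi)$ by a bounded factor. Extend $\phi$ to be constant along rays from $a$, and let $Y=\phi\nabla^b\cosh r_a$. By \eqref{TT},
\begin{equation*}
|\dv(T(Y,\cdot))|\le C(e^{r_a-2\tau r}|\phi|+e^{-\tau r}|D\phi|).
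\end{equation*}
We integrate between $\{r_a=r(a)+r_0+1\}$ and $\Sigma$. By \eqref{weight} and $\frac{n+1}2<\tau<n$,
\begin{equation*}
\Big|\int_\Sigma\sigma e^u\phi\,T(\partial_{r_a},\nu)\,d\mu\Big|\le C\int\big(\sigma^n\eta|D\phi|+\ell^{-n-1}\chi|\phi|\big)d\mu_0 .
\end{equation*}
Multiply by $\sigma^{1-n}$ and replace $\partial_{r_a}$ by $\nu$, using Lemma \ref{graph}(ii). It follows that the left-hand side of \eqref{weakT} is at most $C\mathcal N(\phi)$.

Next apply \eqref{scal} to $\hat g$ and $e^{2u}g_0$. Since $|\beta|\Gamma+|D\beta|\le C\zeta$, the integrals of $\phi$ against the two measures differ by at most $C\mathcal N(\phi)$. With \eqref{gauss2} we get $|\int\phi(Q[u]-f^2)e^{nu}d\mu_0|\le C\mathcal N(\phi)$. By \eqref{UQ}, the equation in \eqref{weakU} holds with $|\int\phi\mathcal R\,d\mu_0|\le C\mathcal N(\phi)$.

Now $L^j\subset W^{-1,q}$ if $j>1$ and $\frac1j\le\frac1q+\frac1n$. For the term $\zeta\Gamma$ we take $\frac1j=\frac1q+\frac1p$. For the last term of $\mathcal N$ we take $\frac1j=\frac1q+\frac1n$, and find $\|L^{1-n}\ell^{-2}\chi\|_j\le CL^{\tau-n}\epsilon_q$. If $q=n=2$ we take $j$ slightly larger than $1$ instead; the loss is a small power of $\ell^{-1}\le L^\Lambda$, which $L^{\tau-n}$ absorbs. As $\epsilon_q\le C\|\zeta\|_q$, we obtain
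\begin{equation*}
\mathcal N(\phi)\le C\|\zeta\|_q\|\Gamma\|_p\|\phi\|_{W^{1,q'}} .
\end{equation*}
For $q=p$, the $W^{1,p}$-estimate for $\Delta_0$ gives $\|\Gamma\|_p\le C+o(1)\|\Gamma\|_p$. All assertions follow.
\end{proof}

\begin{rem}\label{compact}
Along any sequence with $\sigma\to\infty$, the functions $u$ are bounded in $W^{1,p}$, so they subconverge uniformly. If the functions $f$ converge uniformly to a H\"older function, then by \eqref{weakU} the limits satisfy $u\in C^{2,\alpha}$ and $Q[u]=f^2$.
\end{rem}

We finally rescale $\cL$. With $c_\sigma=\sigma/\sqrt{1+\sigma^2}$ we have $P/H=c_\sigma+O(\sigma^{-2}(|f-1|+\eta))$. So Lemmas \ref{variation} and \ref{graph} give
\begin{equation}\label{Lhat}
\begin{aligned}
\sigma^2\cL\phi={}&-\hat\Delta\phi-c_\sigma\big(2X(\hat\nabla\phi)+\phi\dv_{\hat g}X\big)+\tfrac12\big(\hat R-n(n+1)f^2\big)\phi\\
&+O\big((|f-1|+\eta)\eta|D\phi|+(|f-1|+\zeta)\zeta|\phi|\big).
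\end{aligned}
\end{equation}
By \eqref{scal} and $|D\hat g|\le C\Gamma$, this has the form
\begin{equation}\label{Ldiv}
\sigma^2\cL\phi=-\dv_0(\hat g^{-1}D\phi+\phi\,\mathsf b_1)+\mathsf b_2\cdot D\phi+\mathsf b_3\phi,\qquad|\mathsf b_1|^2+|\mathsf b_2|^2+|\mathsf b_3|\le C\Gamma^2 .
\end{equation}
Since $\|\Gamma\|_p\le C$ and $p>n$, we also have, for every $\theta>0$,
\begin{equation}\label{formbound}
\|\Gamma\phi\|_2\le\theta\|D\phi\|_2+C_\theta\|\phi\|_2 .
\end{equation}

\section{Round hypersurfaces}\label{secround}

\subsection{Definition and graph estimates}

\begin{dfn}\label{round}
The \emph{area radius} of $\Sigma$ is defined by $|\Sigma|=\omega_n\sigma_\Sigma^n$. The \emph{barycenter} $a_\Sigma\in\Hy$ is the unit vector in the direction of $\int_\Sigma z\,d\mu$. For fixed $\Lambda$, we call $\Sigma$ \emph{$\delta$-round} if $\Sigma\in\cB_{\sigma_\Sigma,a_\Sigma}(\Lambda)$ and, in this representation, $|u|+|f-1|\le\delta$.
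\end{dfn}

This is the barycenter of \cite{CCS}, computed with the measure induced by $\bar g$. In this section $\Sigma$ is $\delta_0$-round for a small $\delta_0=\delta_0(\Lambda)$, and $\sigma=\sigma_\Sigma$, $a=a_\Sigma$. We split functions on $\Sn$ as $\phi=\phi_0+\phi_1+\phi_2$, according to spherical harmonics of degree $0$, $1$ and at least $2$.

\begin{lem}\label{roundest}
For $q\in\{2,p\}$ we have $\|u\|_{W^{1,q}}+\|\zeta\|_q+|h-1|\le C(\epsilon_q+\|\psi\|_q)$.
\end{lem}

\begin{proof}
The normalizations $\int d\hat\mu=\omega_n$ and $\int e^ux\,d\hat\mu=0$ give $\|U_0+U_1\|_q\le C(\delta_0\|u\|_q+\|\zeta\|_q)$. Expanding \eqref{weakU},
\begin{equation*}
-\Delta_0U-nU=n(h-1)+n\psi+\mathcal R+O\big(\delta_0(|u|+|f-1|)\big).
\end{equation*}
We bound $h-1$ by integrating this equation, and $U_2$ by inverting $\Delta_0+n$. Thus
\begin{equation*}
\|u\|_{W^{1,q}}+|h-1|\le C(\|\psi\|_q+\|\zeta\|_q)+C\delta_0(\|u\|_q+|h-1|).
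\end{equation*}
We insert Lemma \ref{graph}(iii) and absorb the small terms.
\end{proof}

Set
\begin{equation*}
\epsilon=\epsilon_2+\|\psi\|_2,\qquad\rho=|u|+|Du|+\zeta+|f-1|+\epsilon,\qquad\gamma=\hat g-g_0 .
\end{equation*}
With a suitable $\delta_1=\|\psi\|_\infty+o(1)$, Lemmas \ref{graph} and \ref{roundest} give
\begin{equation}\label{rho}
|\gamma|+|D\gamma|+|\psi|\le C\rho,\quad\|\rho\|_2\le C\epsilon,\quad\|\gamma\|_\infty+\|\rho\|_p\le C\delta_1,\quad\|\rho\phi\|_2\le C\delta_1\|\phi\|_{H^1}.
\end{equation}
We denote by $\cE$ any quantity of size $o(\kappa)+O(\|\psi\|_2^2)$. By \eqref{small}, $\epsilon^2$ is such a quantity.

\subsection{The energy-momentum of a round hypersurface}
Let $v\in T_a\Hy$ be a unit vector. In polar coordinates about $a$,
\begin{equation}\label{fields}
\nabla^bz_v=\cosh r_a\,x_v\partial_{r_a}+\frac{Dx_v}{\sinh r_a},\qquad Y_v:=z_v\nabla^bz_a-z_a\nabla^bz_v=x_v\partial_{r_a}+\coth r_a\,Dx_v,
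\end{equation}
and $Y_v$ is a Killing field. The components of $a$ and $v$ are $O(\ell^{-1})$. Hence $\|\nabla^bz_a\|+\|\nabla^bz_v\|\le C\ell^{-1}$ and $\|Y_v\|\le C\ell^{-2}$.

\begin{lem}\label{mass}
We have
\begin{align*}
\int(\hat R-n(n-1)f^2)\,d\hat\mu&=2n(n-1)\omega_n\sigma^{1-n}E(a)+\cE,\\
\int(\hat R-n(n-1)f^2)\,x_v\,d\hat\mu&=2n(n-1)\omega_n\sigma^{1-n}\langle\mm,v\rangle+\cE .
\end{align*}
\end{lem}

\begin{proof}
For the first formula let $Y=-\nabla^bz_a$ and $\phi=1$. For the second let $Y=\nabla^bz_v-(1+\sigma^2)^{-1/2}Y_v$ and $\phi=x_v$. Both fields are radial where $u=0$. By \eqref{fields} and Lemma \ref{graph}(ii), on $\Sigma$ we have
\begin{equation*}
Y=\sigma G(u)\phi\,\nu+O(\rho),
\end{equation*}
where $G'$ is bounded and $G(0)$ equals $1$ or $c_\sigma$, respectively. Use $\sigma|T|\le C\rho$, and \eqref{weakT} with $q=2$ and the test function $(G(u)-G(0))\phi$. This gives
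\begin{equation*}
\sigma^{1-n}\int_\Sigma T(Y,\nu)\,d\mu=G(0)\,\sigma^2\int\phi\,T(\nu,\nu)\,d\hat\mu+O(\epsilon^2).
\end{equation*}
Since $\Sigma$ encloses $\{r\le\log L-C\}$, Lemma \ref{flux} and \eqref{defm} evaluate the left-hand side up to $o(\kappa)$. In particular, $Y_v$ contributes $O(\sigma^{-n}\ell^{-2})=O(\kappa/L)$. We conclude by \eqref{gauss2}.
\end{proof}

By \eqref{scal} and \eqref{rho}, linearizing the scalar curvature at $g_0$ gives, for each fixed smooth $\phi$,
\begin{equation}\label{linR}
\int\phi(\hat R-n(n-1))\,d\hat\mu=\int\big\langle\gamma,D^2\phi-(\Delta_0\phi+(n-1)\phi)g_0\big\rangle d\mu_0+O(\epsilon^2).
\end{equation}
For $\phi=x_v$ the integral on the right vanishes. This is the linearized Kazdan-Warner identity, which plays the same role here as in \cite{NT1}, \cite{NT2}. Comparing with Lemma \ref{mass}, and using $f^2-1=2(f-1)+O(\rho^2)$, we get
\begin{equation}\label{balance}
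\int\psi\,x_v\,d\mu_0=-\omega_n\sigma^{1-n}\langle\mm,v\rangle+\cE .
\end{equation}

\subsection{Spectral analysis}
Define
\begin{equation*}
B(\phi,\varphi)=\sigma^2\int\varphi\,\cL\phi\,d\hat\mu,\qquad B_0(\phi,\varphi)=\int(\langle D\phi,D\varphi\rangle-n\phi\varphi)\,d\mu_0 .
\end{equation*}
Integrate by parts in \eqref{Lhat}, using \eqref{scal}. The terms in $X$ become $c_\sigma\int X(\phi\hat\nabla\varphi-\varphi\hat\nabla\phi)\,d\hat\mu$, and
\begin{equation*}
|(B-B_0)(\phi,\varphi)|\le C\int\big(|\gamma||D\phi||D\varphi|+\rho|D\phi||\varphi|+\rho|\phi||D\varphi|+(\rho+\rho^2)|\phi\varphi|\big)d\mu_0 .
\end{equation*}
By \eqref{rho},
\begin{equation}\label{BB0}
|(B-B_0)(\phi,\varphi)|+|(B-B_0)(\varphi,\phi)|\le C\|\phi\|_{H^1}\min\{\delta_1\|\varphi\|_{H^1},\ \epsilon\|\varphi\|_{C^1}\}.
\end{equation}

\begin{prp}\label{spectral}
Let $\lambda=n(n+1)\sigma^{1-n}E(a)$. If $\int_\Sigma\phi\,d\mu=0$ and $k$ is a constant with $|k|\le C\epsilon\|\phi\|_2$, then
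\begin{equation*}
B(\phi,\phi+k)\ge c\|\phi_2\|_{H^1}^2+\big(\lambda+\cE-C\|\psi_2\|_2\big)\|\phi\|_2^2 .
\end{equation*}
\end{prp}

\begin{proof}
We first compute $B(x_v,x_v)$, to which the terms in $X$ do not contribute. From $|Dx_v|^2=1-x_v^2$, $D^2x_v=-x_vg_0$ and \eqref{linR} with $\phi=x_v^2$, we obtain
\begin{align*}
\int(|\hat\nabla x_v|^2-nx_v^2)\,d\hat\mu&=\int\big\langle\gamma,-dx_v\otimes dx_v+\tfrac12(1-(n+1)x_v^2)g_0\big\rangle d\mu_0+O(\epsilon^2),\\
\frac12\int(\hat R-n(n-1))x_v^2\,d\hat\mu&=\int\big\langle\gamma,dx_v\otimes dx_v+\tfrac12((n+1)x_v^2-2)g_0\big\rangle d\mu_0+O(\epsilon^2).
\end{align*}
Up to $O(\epsilon^2)$, the sum is $-\frac12\int\tr_{g_0}\gamma\,d\mu_0$. By \eqref{linR} with $\phi=1$, this equals $\frac1{2(n-1)}\int(\hat R-n(n-1))\,d\hat\mu$ up to the same error. As $x_v^2-\frac1{n+1}$ is a harmonic of degree $2$,
\begin{equation*}
\frac{n(n+1)}2\int(f^2-1)x_v^2\,d\hat\mu=\frac n2\int(f^2-1)\,d\hat\mu+O(\|\psi_2\|_2+\epsilon^2).
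\end{equation*}
Subtracting, and using Lemma \ref{mass} and $\|x_v\|_2^2=\omega_n/(n+1)$, we find
\begin{align*}
B(x_v,x_v)&=\frac1{2(n-1)}\int(\hat R-n(n-1)f^2)\,d\hat\mu+O(\|\psi_2\|_2+\epsilon^2)\\
&=\big(\lambda+\cE+O(\|\psi_2\|_2)\big)\|x_v\|_2^2 .
\end{align*}

Now $|\phi_0|\le C\epsilon\|\phi\|_2$ by \eqref{rho}. The form $B_0$ is diagonal for our splitting and coercive in degrees at least $2$. So \eqref{BB0} gives
\begin{equation*}
B(\phi,\phi+k)\ge B(\phi_1,\phi_1)+(c-C\delta_1)\|\phi_2\|_{H^1}^2-C\epsilon\|\phi\|_2\|\phi_2\|_{H^1}-C\epsilon^2\|\phi\|_2^2 .
\end{equation*}
We apply Young's inequality. Since $|\lambda|\le C\kappa=o(1)$, we may finally replace $\lambda\|\phi_1\|_2^2$ by $\lambda\|\phi\|_2^2$.
\end{proof}

\section{The flow}

For graphs with $H>|P|$, the linearization of \eqref{flow} is a parabolic operator plus a term of rank one. Short time existence and uniqueness are therefore standard, see \cite{T1} and \cite[Ch.~8]{Lu}. We use the time variable $s=t/\sigma$, and write $\Sigma(s)=\Sigma_{\sigma s}$. While $\Sigma(s)\in\cB_{\sigma,a}(\Lambda)$, Lemma \ref{graph} gives
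\begin{equation}\label{us}
\partial_su=-(n+o(1))\psi,\qquad\Vol(\Sigma(s))=(1+o(1))\frac{\sigma^n}n\int e^{nu}d\mu_0=(1+o(1))\frac{|\Sigma(s)|}n .
\end{equation}
The volume is preserved, so the area radius is constant up to a factor $1+o(1)$.

\subsection{Parabolic estimates}
We use the following facts from the De Giorgi-Nash-Moser theory, see \cite{AS} and \cite[Ch.~III, \S\S7--10]{LSU}. Let $S\le1$, and let $w$ solve
\begin{equation}\label{par}
\partial_sw=\dv_0(\mathsf ADw+\mathsf F)+\mathsf G,\qquad|\mathsf F|\le C\Gamma(|w|+N),\quad|\mathsf G|\le C\Gamma|Dw|+C\Gamma^2(|w|+N)
\end{equation}
on $\Sn\times[0,S)$. Here $\mathsf A$ is bounded and uniformly elliptic, $N=N(s)\ge0$, and $\sup_s\|\Gamma\|_p\le C$ with $p>n$. Then, for some $\alpha>0$ and all $s_0>0$,
\begin{gather}
\|w\|_{C^\alpha(\Sn\times[s_0,S))}\le C(s_0)\sup_s(\|w\|_2+N),\label{holder}\\
\pm w(\cdot,s)\le\max(\pm w(\cdot,0))+Cs^\alpha\sup(|w|+N).\label{maxpr}
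\end{gather}
The factor $s^\alpha$ appears because the maximum principle needs the inhomogeneous terms only in $L^j$ with respect to time, for a large finite $j$.

\begin{lem}\label{parabolic}
Let $\Sigma(s)\in\cB_{\sigma,a}(\Lambda)$ solve \eqref{flow} for $0\le s<S\le1$, and let $0<s_0<S$.
\begin{enumerate}
\item $\min f(\cdot,0)-Cs^\alpha-o(1)\le f(\cdot,s)\le\max f(\cdot,0)+Cs^\alpha+o(1)$.
\item On $\Sn\times[s_0,S)$, $f$ differs by $o(1)$ from a function with $C^\alpha$-norm at most $C(s_0)$.
\item On $\Sn\times[s_0,S)$, all derivatives of $u$ are bounded in terms of $s_0,\sigma,a,\Lambda$ and the data. In particular, the flow extends beyond $S$.
\item If $S=1$, then $\|\psi(\cdot,1)\|_\infty\le C\|\psi(\cdot,0)\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a constant $k\in[\Lambda^{-1},\Lambda]$, consider
\begin{equation}\label{defw}
w=\int_k^f\frac{n\xi\,d\xi}{\sqrt{P^2+n^2\xi^2/\sigma^2}}=(1+o(1))\frac{f^2-k^2}2 .
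\end{equation}
Then $|\psi|\le C(|w|+\|w\|_1)$ and $D\psi=\frac H{nf}Dw+O(\zeta|w|)$. Along the normal trajectories, Lemma \ref{variation} gives
\begin{equation*}
\partial_sw=-\sigma^2\cL\psi+O(|\psi|+|D\psi|).
\end{equation*}
Passing to the graph parametrization adds a term $O(|Dw|)$. By \eqref{Ldiv}, $w$ satisfies \eqref{par} with $\mathsf A=\frac H{nf}\hat g^{-1}$ and $N=\|w\|_1$. So \eqref{maxpr} and \eqref{holder} give (i) and (ii).

For fixed $\sigma$, the function $u$ is bounded in $W^{2,p}$ by Lemma \ref{graph}(iii), and it is Lipschitz in time. Hence $Du$ and $P$ are H\"older continuous in space and time, and by \eqref{holder} so are $f$ and $H$. The elliptic Schauder estimates for the mean curvature equation bound $u(\cdot,s)$ in $C^{2,\alpha}$. By interpolation, $D^2u$ is also H\"older continuous in time. As $\hbar$ is constant in space, difference quotients and the parabolic Schauder estimates now give (iii).

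For (iv), take $k=h(0)$. Testing \eqref{par} with $w$ and using \eqref{formbound}, we get $\frac d{ds}\|w\|_2^2\le C\|w\|_2^2$. We conclude by \eqref{holder}.
\end{proof}

\subsection{The conformal flow at infinity}
By \eqref{us} and Remark \ref{compact}, the limit of the flow as $\sigma\to\infty$ should solve
\begin{equation}\label{limit}
\partial_su=-n(f-h),\qquad f=\sqrt{Q[u]}>0,\qquad h=\frac{\int fe^{nu}d\mu_0}{\int e^{nu}d\mu_0}.
\end{equation}
This is a generalized Yamabe flow in the sense of \cite{LVV}. Related links between extrinsic and conformal flows appear in \cite{ACW} and \cite{Wo}. The gradient estimate below is Ye's reflection argument \cite{Ye}. The bounds for $f$ adapt the technique of Tso \cite{Tso}, which was used for lower bounds in \cite{BS}.

\begin{prp}\label{conformal}
Let $u$ be a smooth solution of \eqref{limit} on $[0,S)$, $S\le\infty$, with $|u|,f,1/f\le\Lambda$ at $s=0$. There is $\Lambda_*=\Lambda_*(n,\Lambda)\ge\Lambda$ such that $|u|,f,1/f\le\Lambda_*$ on $[0,S)$ and $\int_0^S\|f-h\|_2^2\,ds\le\Lambda_*$.
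\end{prp}

\begin{proof}
By \eqref{UQ}, $|u|+|Du|\le C$ at $s=0$. Choose any axis, write $g_0=\cosh^{-2}\xi\,(d\xi^2+g_{\mathbb S^{n-1}})$, and set $\varphi=u-\log\cosh\xi$. We claim that, for some $\xi_0=\xi_0(n,\Lambda)$,
\begin{equation}\label{reflect}
\varphi(-\xi_0+y,\cdot)\ge\varphi(-\xi_0-y,\cdot)\qquad\text{for all }y\ge0 .
\end{equation}
At $s=0$ we have $\partial_\xi\varphi\ge0$ for $\xi\le-\xi_1$, where $\sinh\xi_1=C$. This proves \eqref{reflect} for $y\le\xi_0-\xi_1$. For larger $y$,
\begin{equation*}
\log\cosh(\xi_0+y)-\log\cosh(\xi_0-y)\ge2(\xi_0-\xi_1)-\log2,
\end{equation*}
which exceeds the oscillation of $u$ if $\xi_0$ is large. Now let $e^{2\tilde u}g_0$ be the pull-back of $e^{2u}g_0$ under the conformal reflection in $\{\xi=-\xi_0\}$. Then \eqref{reflect} says that $\tilde u\ge u$ on the closed cap $\{\xi\le-\xi_0\}$. The two functions agree on its boundary and solve the same parabolic equation, with the same $h(s)$. So \eqref{reflect} persists by the comparison principle.

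Letting $y\to0$ gives $\partial_\xi u\ge-1$ on $\{\xi=-\xi_0\}$. The axis is arbitrary, so $|Du|\le\cosh\xi_0$. Since $\int e^{nu}d\mu_0$ is constant, also $|u|\le C$. Moreover,
\begin{equation*}
h^2\le C\int Q[u]e^{nu}d\mu_0=C\int e^{(n-2)u}\big(1+\tfrac{n-2}n|Du|^2\big)d\mu_0\le C .
\end{equation*}

Let $\nabla$ and $\Delta$ refer to $e^{2u}g_0$, and let $\Box=\partial_s-f^{-1}\Delta$. The conformal variation of the scalar curvature and the definition of $Q$ give
\begin{equation*}
\Box\log f=n(f-h)+\frac{|\nabla\log f|^2}f,\qquad\Box u=-\frac n2f+nh-\frac Gf,
\end{equation*}
where $G=e^{-2u}(\frac n2+\frac{n-2}2|Du|^2)\ge c$. At a new maximum of $\log f+4u$ we obtain $0\le-nf+3nh+C/f$. At a new minimum of $\log f-u$ we obtain $0\ge G/f-2nh$. Hence $c\le f\le C$. Finally,
\begin{equation*}
\frac d{ds}\int\Big(\frac1ne^{(n-2)u}|Du|^2+\int_0^ue^{(n-2)\xi}d\xi\Big)d\mu_0=-n\int(f+h)(f-h)^2e^{nu}d\mu_0,
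\end{equation*}
and the functional on the left is bounded.
\end{proof}

\subsection{The hypersurface becomes round}
Let the flow start from $\Sigma\in\cB_{\sigma,a}(\Lambda)$. Since $\sigma_\Sigma\asymp\sigma$, we may enlarge $\Lambda$ and assume from now on that $\sigma=\sigma_\Sigma$. Roundness will refer to the parameter $3\Lambda$.

\begin{prp}\label{rounding}
There is $\Lambda'=\Lambda'(n,\Lambda)$ with the following property. For each $\delta>0$ there are $S_\delta$ and $\sigma_0$ such that, if $\sigma\ge\sigma_0$, the flow exists and stays in $\cB_{\sigma,a}(\Lambda')$ up to some time $s_1\in[1,S_\delta]$, and $\Sigma(s)$ is $\delta$-round for $s\in[s_1-1,s_1]$. On $[0,s_1]$ the barycenter stays within distance $C(\Lambda)$ of $a$.
\end{prp}

\begin{proof}
Let $\Lambda'=2\Lambda_*(n,\Lambda+1)$. It suffices to show that every sequence of flows $\Sigma^j(s)$ with $\sigma_j\to\infty$ has a subsequence for which the conclusion holds with a common $s_1$. Let $S_j$ be the maximal time for which $\Sigma^j(s)$ exists and lies in $\cB_{\sigma_j,a_j}(\Lambda')$. By \eqref{us} and Lemmas \ref{graph}(i) and \ref{parabolic}(i),(iii), there is $s_*>0$ such that, for large $j$,
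\begin{equation}\label{cont}
|u|,f,1/f\le\tfrac34\Lambda'\ \text{ at a time }s\le S_j\quad\Longrightarrow\quad S_j>s+s_* .
\end{equation}
Pass to a subsequence with $S_j\to S\in[s_*,\infty]$. By Lemma \ref{parabolic}(ii), \eqref{us} and Remark \ref{compact}, we may assume that $(u_j,f_j)$ converges locally uniformly on $\Sn\times(0,S)$ to a solution $(u,f)$ of \eqref{limit}. It is smooth, by the argument for Lemma \ref{parabolic}(iii). By \eqref{us} and Lemma \ref{parabolic}(i), $|u|,f,1/f\le\Lambda+1$ for small $s$. Proposition \ref{conformal} then bounds these functions by $\Lambda'/2$ on $(0,S)$. If $S$ were finite, \eqref{cont} at the time $S-s_*/2$ would give a contradiction. So $S=\infty$.

By Lemma \ref{parabolic}(ii), $f$ is uniformly H\"older continuous for $s\ge1$. Proposition \ref{conformal} thus implies that $f-h\to0$ uniformly. Hence there are times $s^i\to\infty$ such that, on $[s^i-1,s^i]$, $u$ tends to a function $u_\infty$ with $Q[u_\infty]$ constant and $\int e^{nu_\infty}d\mu_0=\omega_n$. Conformal metrics of constant scalar curvature on $\Sn$ are, up to scale, pull-backs of $g_0$ by conformal maps (see \cite{Ob}; this is classical for $n=2$). Therefore $Q[u_\infty]=1$ and
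\begin{equation*}
e^{-u_\infty(x)}=-\langle a_j',a_j+x\rangle
\end{equation*}
for points $a'_j\in\Hy$ at a fixed distance from $a_j$. On $\Sigma^j(s)$ we then have $\cosh r_{a_j'}=\sigma_je^{u_j-u_\infty}+O(\sigma_j^{-1})$.

Take first $i$ and then $j$ large. For $s\in[s^i-1,s^i]$, the hypersurface $\Sigma^j(s)$ is then arbitrarily close to $\{\sinh r_{a'_j}=\sigma_j\}$, its barycenter to $a_j'$, and $f_j$ to $1$. A bounded displacement of the center changes the radial direction on $\Sigma^j(s)$ by $O(\sigma_j^{-1})$. So $\Sigma^j(s)$ is a graph of slope $o(1)$ about its barycenter, and it is $\delta$-round.

The last assertion holds because $d\hat\mu\asymp d\mu_0$ and $|u|\le\Lambda'$, which give $|\int\sinh r_a\,x\,d\mu|\le(1-c)\int\cosh r_a\,d\mu$.
\end{proof}

\subsection{Roundness is preserved}
While $\Sigma(s)$ is $\delta_0$-round, we apply Section \ref{secround} with its current area radius $(1+o(1))\sigma$ and its current barycenter, which we now call $a$. We define $\kappa$ and $\lambda$ with the fixed $\sigma$; this changes them only by $o(\kappa)$. Set $y=\|\psi\|_2$ and $y_2=\|\psi_2\|_{H^1}$. In place of $y^2$ we differentiate
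\begin{equation*}
\cI=\frac{2\sigma^{3-n}}{n^2}\min_{\mathfrak h>0}\int_{\Sigma(s)}\Phi\,d\mu,\qquad\Phi=\int_{\mathfrak h}^{\cH}\frac{(\xi-\mathfrak h)\,\xi}{\sqrt{\xi^2+P^2}}\,d\xi .
\end{equation*}
The weight matches the factor $\cH/H$ in Lemma \ref{variation}, and the minimization avoids a time derivative of $\hbar$.

\begin{lem}\label{energy}
While $\Sigma(s)$ is $\delta_0$-round, we have $\cI=(1+O(\delta_1))y^2$ and
\begin{equation*}
\frac{d\cI}{ds}\le-cy_2^2-2(\lambda+\cE)y^2 .
\end{equation*}
\end{lem}

\begin{proof}
The integral of $\Phi$ is strictly convex in $\mathfrak h$. Write its minimum point as $nk/\sigma_{\Sigma(s)}$. Then $\min f\le k\le\max f$, and the function $w$ in \eqref{defw} has mean zero. Since $w=c_\sigma(f-k)(1+O(\rho+|k-h|))$, this implies $|k-h|\le C\epsilon y$. The formula for $\cI$ follows.

Put $\phi=f-k=\psi+h-k$. We have $\partial_{\cH}\Phi=(\cH-\mathfrak h)\cH/H$, $|\partial_P\Phi|\le C\Phi$ and $\partial_td\mu=-H(\cH-\hbar)d\mu$. So Lemma \ref{variation} gives
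\begin{equation}\label{dI}
\frac{1+o(1)}2\frac{d\cI}{ds}=-B(\psi,\phi)-\frac{n^2}2\int\phi^2\psi\,d\mu_0+O\Big(\int\phi^2(\rho|\psi|+\eta|D\psi|)\,d\mu_0\Big).
\end{equation}
By \eqref{rho} and $|\psi_0|\le C\epsilon y$, we have $|\phi|+|\psi|+|\psi_1|+|D\psi_1|\le C\rho$ and
\begin{equation*}
\|\phi-\psi_1\|_2+\|\psi-\psi_1\|_2\le C(\epsilon y+y_2),\qquad\|\rho\phi\|_2+\|\rho\psi\|_2+\|\rho\psi_1\|_2\le C(\epsilon y+\delta_1y_2).
\end{equation*}
Moreover $\int\psi_1^3\,d\mu_0=0$, because $\psi_1$ is odd, and $\eta\le\min\{\rho,1\}$. Hence the last two terms in \eqref{dI} are bounded by $C(\epsilon y+y_2)(\epsilon y+\delta_1y_2)$. Proposition \ref{spectral} and Young's inequality complete the proof.
\end{proof}

\begin{lem}\label{velocity}
While $\Sigma(s)$ is $\delta_0$-round, we have $|\frac{da}{ds}|\le Cy$ and
\begin{equation*}
\frac{da}{ds}=-n(n+1)\sigma^{1-n}\nabla E(a)+o(\kappa+y)+O(y^2).
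\end{equation*}
\end{lem}

\begin{proof}
The vector $\int z\,d\mu$ has length $\int\cosh r_a\,d\mu=\omega_n\sigma^{n+1}(1+o(1)+O(y))$. Fix a time and a unit vector $v\in T_a\Hy$. Then
\begin{align*}
\frac d{dt}\int z_v\,d\mu&=-\int(\cH-\hbar)(\nu(z_v)+Hz_v)\,d\mu\\
&=-n(n+1)\sigma^n\int\psi\,\big(x_v+O(|u|)+o(1)\big)\,d\mu_0 .
\end{align*}
Therefore $\langle\frac{da}{ds},v\rangle=-\frac{n(n+1)}{\omega_n}\int\psi x_v\,d\mu_0+o(y)+O(y^2)$. We conclude by \eqref{balance} and $\langle\nabla E,v\rangle=-\langle\mm,v\rangle$.
\end{proof}

\begin{prp}\label{slow}
Let $\delta$ be sufficiently small, and let $s_1$ be as in Proposition \ref{rounding}. For $s\ge s_1$, and as long as $r(a)<(1-\frac1{2\Lambda})\log\sigma$, the flow exists, is $\delta_0$-round, and satisfies
\begin{gather}
\|\psi\|_\infty\le C(\delta e^{-c(s-s_1)}+\kappa),\label{psiinf}\\
\frac{da}{ds}=-n(n+1)\sigma^{1-n}\nabla E(a)+o(\kappa)+O(\delta e^{-c(s-s_1)}).\label{aode}
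\end{gather}
\end{prp}

\begin{proof}
Consider the maximal interval starting at $s_1$ on which the flow exists, is $\delta_0$-round and satisfies the bound for $r(a)$. By \eqref{balance} and $|\psi_0|\le C\epsilon y$, we have $y\le C(y_2+\kappa)$ there. As $|\lambda|\le C\kappa$, Lemma \ref{energy} gives
\begin{equation*}
\frac{d\cI}{ds}\le-2c\,\cI+C\kappa^2 .
\end{equation*}
By Lemma \ref{velocity}, $|\frac{d\kappa}{ds}|\le C\delta_0\kappa\le\frac c2\kappa$ if $\delta_0$ is small. Integrating, we get $y\le C(\delta e^{-c(s-s_1)}+\kappa)$, and Lemma \ref{velocity} gives \eqref{aode}.

During $[s-1,s]$ the barycenter moves by at most $C\delta_0$. So the hypersurfaces lie in a single class $\cB_{\sigma,a}(C)$, with $a$ the barycenter at time $s$, and Lemma \ref{parabolic}(iv) gives \eqref{psiinf}. By Lemma \ref{roundest},
\begin{equation}\label{improve}
|u|+|f-1|\le C\|\psi\|_\infty+o(1)\le C\delta+o(1)<\delta_0/2 ,
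\end{equation}
and $|Du|=o(\sigma)$ by Lemma \ref{graph}(i). In view of Lemma \ref{parabolic}(iii), the interval can end only when $r(a)$ reaches its bound.
\end{proof}

Fix such a $\delta$ and put $s_2=s_1+\frac nc\log\sigma$. Since $\kappa\le\sigma^{-1/(2\Lambda)}$, \eqref{aode} shows that the barycenter moves by at most $C\delta+o(1)$ during $[s_1,s_2]$. So the flow exists up to $s_2$. From then on the exponential terms in \eqref{psiinf} and \eqref{aode} are $O(\sigma^{-n})=o(\kappa)$. Thus, in the range of Proposition \ref{slow},
\begin{equation}\label{late}
\|\psi\|_\infty\le C\kappa,\qquad\frac{da}{ds}=-n(n+1)\sigma^{1-n}\nabla E(a)+o(\kappa)\qquad\text{for }s\ge s_2 .
\end{equation}
So far we have made no assumption on $\mm$.

\subsection{Proof of Theorem \ref{main}}\label{secproof}
We move the origin to $\zz$, which only changes $\bar c$, $r_0$ and $\Lambda$. Constants may now also depend on $m$. We have $E=m\cosh r$, and \eqref{late} gives, where $a\ne\oo$,
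\begin{equation*}
\frac d{ds}r(a)=-n(n+1)m\sigma^{1-n}\big(\sinh r(a)+o(1)e^{r(a)}\big)\qquad\text{for }s\ge s_2 .
\end{equation*}
So $r(a)$ decreases at a definite rate whenever it exceeds a threshold of size $o(1)$. Consequently Proposition \ref{slow} applies for all $s\ge s_1$, and the flow exists for all time. The asserted bound for the barycenter follows, and $\limsup_{s\to\infty}r(a)=o(1)$.

Furthermore, $\lambda=n(n+1)m\sigma^{1-n}\cosh r(a)\asymp\kappa$. For $s\ge s_2$ we have $\cE=o(\kappa)$ and $\delta_1=o(1)$ by \eqref{late}. So Lemma \ref{energy} gives
\begin{equation*}
\frac{d\cI}{ds}\le-2(1-o(1))\,n(n+1)m\sigma^{1-n}\,\cI .
\end{equation*}
Since $\psi$ is bounded and $\sigma^{1-n}s_2=o(1)$, this and Lemma \ref{parabolic}(iv) imply \eqref{rate}.

For large $s$, all $\Sigma(s)$ lie in $\cB_{\sigma,\oo}(2)$. By \eqref{rate} their graph functions converge uniformly, and by Lemma \ref{parabolic}(iii) and interpolation they converge smoothly. The limit has $\cH=\hbar$. \qed

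\begin{rem}\label{close}
Suppose that initially $a=\zz$ and $|u|+|f-1|=o(1)$, as in \cite{T2}. Then the limit flow \eqref{limit} is stationary, so we may take $s_1=1$ and $\delta=o(1)$. By \eqref{aode} and \eqref{improve}, $\Sigma_t$ stays within distance $o(1)$ of one fixed geodesic sphere for all $t$.
\end{rem}

\subsection{The foliation and the uniqueness of its leaves}\label{secfol}
We prove Corollary \ref{foliation}, keeping $\zz=\oo$. A STCMC hypersurface in $\cB_{\sigma,a}(\Lambda)$ is a stationary solution of \eqref{flow}. By Section \ref{secproof} and Lemma \ref{roundest},
\begin{equation}\label{apriori}
\text{it is $o(1)$-round, and its barycenter has distance $o(1)$ from $\oo$.}
\end{equation}
On such a hypersurface $\psi=0$, $\epsilon^2=o(\kappa)$ and $\lambda\asymp\kappa\asymp\sigma^{1-n}$.

\medskip\noindent\textbf{Nondegeneracy.}
Given $\phi$ with $\int\phi\,d\mu=0$, choose the constant $k$ so that $\int(\phi+k)H^{-1}d\mu=0$. As $c_\sigma H=n+O(\rho)$, we have $|k|\le C\epsilon\|\phi\|_2$, and Proposition \ref{spectral} gives
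\begin{equation}\label{stable}
B(\phi,\phi+k)\ge c\|\phi_2\|_{H^1}^2+c\kappa\|\phi\|_2^2 .
\end{equation}
If $H\cL\phi$ is constant, the left-hand side vanishes, so $\phi=0$. Hence the derivative of the map $(u,\mathfrak h)\mapsto(\cH-\mathfrak h,\Vol)$, from $C^{2,\alpha}\times\R$ to $C^\alpha\times\R$, is injective. It has index zero, so it is invertible.

\medskip\noindent\textbf{Existence and uniqueness.}
We deform the data as in Metzger \cite{Me}. Join $(\bar g,\bar K)$ on the end to the data \eqref{ads} of the same mass by a line segment. Along it, Definition \ref{data} holds with uniform constants and $\mm$ does not change, so \eqref{apriori} holds uniformly. Fix a large $V=\omega_n\sigma^n/n$. Consider the pairs formed by a point of the segment and a STCMC hypersurface in $\cB_{\sigma,\oo}(2)$ of volume $V$ for the corresponding data. They form a compact set, by Lemma \ref{graph}(iii) and the Schauder estimates. By \eqref{apriori} and Lemma \ref{graph}(i), the inequalities of Definition \ref{class} are strict for them.

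By the implicit function theorem, the number of solutions is constant along the segment. For \eqref{ads} we have $P=n$, so STCMC means CMC. By Brendle's theorem \cite{Br}, every closed embedded CMC hypersurface of anti-de Sitter-Schwarzschild space with $m>0$ is a coordinate sphere. The number of solutions is therefore one. We call the solution for the given data $\Sigma^V$. It depends smoothly on $V$. By \eqref{apriori} and \eqref{us}, every STCMC hypersurface of large volume $V$ in a class with parameter $\Lambda$ equals $\Sigma^V$. This applies to the limit in Theorem \ref{main}.

\medskip\noindent\textbf{The leaves form a foliation.}
Up to a positive factor, the normal speed of $V\mapsto\Sigma^V$ is $1+\phi$, where $\int\phi\,d\mu=0$ and $H\cL(1+\phi)$ is constant. We show that $\phi=o(1)$. Define
\begin{equation*}
\mathcal G(\varphi)=B(1,\varphi)+\int\frac{n^2\varphi}{c_\sigma H}\,d\hat\mu .
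\end{equation*}
With $k$ as above, $B(\phi,\phi+k)=-\mathcal G(\phi+k)$. By \eqref{BB0}, $|\mathcal G(\varphi)|\le C\epsilon\|\varphi\|_{H^1}$.

For first harmonics we need a better bound. Up to $O(\rho^2)$ and a constant of size $O(\epsilon)$, the function $n^2/(c_\sigma H)$ equals $n-c_\sigma^2(P-n)$. Also $\int x_v\,d\hat\mu=O(\epsilon)$. So \eqref{Lhat} and \eqref{linR} give
\begin{equation*}
\mathcal G(x_v)=c_\sigma\int\big(X(Dx_v)-c_\sigma(P-n)x_v\big)d\hat\mu+O(\epsilon^2).
\end{equation*}
Regarding $Dx_v$ as tangent to $\Sigma^V$, \eqref{fields} reads $Y_v=x_v\nu+c_\sigma^{-1}Dx_v+O(\rho)$. Since $\pi(\nu,\nu)=n-P$, Lemma \ref{flux} yields
\begin{equation*}
\mathcal G(x_v)=c_\sigma^2\sigma^{-n}\int_{\Sigma^V}\pi(Y_v,\nu)\,d\mu+O(\epsilon^2)=O(\sigma^{-n}+\epsilon^2)=o(\kappa).
\end{equation*}
Thus \eqref{stable} becomes
\begin{equation*}
c\|\phi_2\|_{H^1}^2+c\kappa\|\phi\|_2^2\le C\epsilon\|\phi_2\|_{H^1}+o(\kappa)\|\phi\|_2,
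\end{equation*}
and $\|\phi\|_{H^1}=o(1)$. In particular,
\begin{equation}\label{lapse}
B(1+\phi,1)=-n\omega_n+o(1),
\end{equation}
so the constant $\sigma^2H\cL(1+\phi)$ is bounded. By \eqref{Ldiv} and \eqref{holder}, applied to this time-independent equation, $\|\phi\|_{C^\alpha}\le C$. Hence $\|\phi\|_\infty=o(1)$. The $\Sigma^V$ are therefore radial graphs about $\oo$ which move outward with positive speed and tend to infinity. They foliate the end, and their barycenters tend to $\zz$ by \eqref{apriori}. \qed

\section{Motion of the barycenter}

\begin{proof}[Proof of Theorem \ref{drift}]
Take $t_1=\sigma s_2$. The assertions on $[0,t_1]$ were proved in Proposition \ref{rounding} and before \eqref{late}. Those for $t\ge t_1$ follow from Proposition \ref{slow}, \eqref{late} and the first inequality in \eqref{improve}.

Now suppose that $\mm\ne0$ is not future timelike. The critical points of $E$ are the points of $\Hy$ proportional to $\mm$. So there is none unless $\mm$ is past timelike, and in that case the only one is the maximum of $E$. Hence every nonconstant trajectory of $-\nabla E$ is unbounded in forward time.

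Let $C$ be the constant of the first part for $\Lambda=2$, and choose $a$ at distance more than $C$ from any critical point. By Proposition \ref{shapes} with $u_*=0$, the class $\cB_{\sigma,a}(2)$ is nonempty for large $\sigma$. Suppose that the barycenters of flows starting in it stayed in a fixed compact set, along some sequence $\sigma\to\infty$. These flows would exist for all time. By \eqref{law}, the curves $\theta\mapsto a\big(t_1+\theta\sigma_\Sigma^n/(n(n+1))\big)$ would subconverge to a bounded nonconstant trajectory of $-\nabla E$. This is a contradiction.
\end{proof}

\begin{rem}
If $\mm$ is future timelike, \eqref{law} shows that the barycenter comes within distance $1$ of $\zz$ in time $O(\sigma^n)$, from every starting point allowed by Definition \ref{class}. If $\mm=0$, the volume need not determine the limit: in the hyperboloid $\bar K=\bar g=b$, all geodesic spheres are stationary.
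\end{rem}

\appendix

\section{Initial hypersurfaces of prescribed shape}

If $\tau\le2$, or if $a$ is far from the origin, even a geodesic sphere of $b$ may violate $H>|P|$. We show that a small correction removes this problem.

\begin{prp}\label{shapes}
Let $u_*\in C^\infty(\Sn)$ satisfy $Q[u_*]>0$, let $f_*=\sqrt{Q[u_*]}$, and let $\Lambda\ge2$. For large $\sigma$ and $r(a)\le(1-\Lambda^{-1})\log\sigma$, there is a smooth graph $\{\sinh r_a=\sigma e^u\}$ with $H>|P|$ and
\begin{equation*}
|u-u_*|+|f-f_*|+\sigma^{-1}|Du|=o(1).
\end{equation*}
\end{prp}

\begin{proof}
Consider the data with perturbations $(\theta\bar e,\theta\bar k)$, $\theta\in[0,1]$. They satisfy Definition \ref{data} uniformly. Let $f_\sigma$ be the function $f$ of the graph of $u_*$ for $\theta=0$. By \eqref{Ab}, $f_\sigma\to f_*$ smoothly. For a large constant $N>2\max f_*$, we solve
\begin{equation}\label{presc}
f=f_\sigma-N(u-u_*),\qquad|u-u_*|\le\frac{\min f_*}{2N},\quad|Du|\le\sigma,
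\end{equation}
by continuity in $\theta$, starting from $u=u_*$. Written in terms of $H$, this is a quasilinear elliptic equation. Its solutions lie in a class $\cB_{\sigma,a}(\Lambda_1)$ with $\Lambda_1$ independent of $N$, and for fixed $\sigma$ they form a compact set. The linearization in the normal direction is $\frac H{n^2f}\sigma^2\cL+N+o(1)$. By \eqref{Ldiv} and \eqref{formbound}, it is invertible if $N$ is large.

It remains to show that all solutions satisfy $u=u_*+o(1)$. Together with Lemma \ref{graph}(i), this makes the inequalities in \eqref{presc} strict. By Remark \ref{compact}, any limit $u$ as $\sigma\to\infty$ solves $\sqrt{Q[u]}=f_*-Nw$, where $w=u-u_*$ and $|w|\le\frac14$. At a maximum of $w$ we have $\sqrt{Q[u]}\ge e^{-w}f_*$, and at a minimum the opposite inequality holds. Since $|e^{-w}-1|\le2|w|$ and $N>2\max f_*$, this forces $w=0$.
\end{proof}

\section{Breakdown without a lower curvature bound}

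Let $n=2$, and consider the end
\begin{equation*}
\bar K=\bar g=dr^2+\Big(\sinh^2r+\frac{1-2x_1^2}{3\sinh r}\Big)g_0 .
\end{equation*}
A direct computation gives $\bar R=-6+O(e^{-5r})$ and
\begin{equation*}
\Ric(\partial_r,\partial_r)=-2-\frac{1-2x_1^2}{\sinh^3r}+O(e^{-5r}).
\end{equation*}
So the data have order $3$ and $\mm=\frac16\oo$, and Theorem \ref{main} applies to them. Here $P=2$ on every surface.

\begin{prp}\label{breakdown}
In these data, let $\sigma$ be large and $t_0>0$. There is a surface satisfying the conditions for $\cB_{\sigma,\oo}(2)$, with the lower bound for $\cH$ replaced by $\cH>0$, from which \eqref{flow} has no smooth solution with $\cH>0$ on $[0,t_0]$.
\end{prp}

\begin{proof}
We fix $\sigma$ and allow constants to depend on it. Let $\Sigma^V$ be the leaf with $V=2\pi\sigma^2$, and let $H^V>2$ be its mean curvature. At its point $x=(1,0,0)$ we have $\Ric(\nu,\nu)+2=(1+o(1))\sigma^{-3}>0$. The operator $\cL$ is invertible on $\Sigma^V$. Indeed, by \eqref{stable} an element of the kernel is a multiple of the normal speed of the foliation, and by \eqref{lapse} the multiple is zero. By the inverse function theorem in $W^{2,4}$, every smooth function which is $L^4$-close to $H^V$ is the mean curvature of a smooth graph $C^1$-close to $\Sigma^V$. Let $0\le\varphi\le1$ be a cutoff function with small support, equal to $1$ near $(1,0,0)$. Let $\Sigma^j$ be the graph with
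\begin{equation*}
H=2+(H^V-2)\big(1-(1-j^{-1})\varphi\big).
\end{equation*}

Suppose that the flow from $\Sigma^j$ exists on $[0,t_0]$, with $\cH>0$, for infinitely many $j$. Section \ref{graphs} does not use the lower bound for $f$. Neither does the upper bound in Lemma \ref{parabolic}(i): with $k=\max f(\cdot,0)$, it involves \eqref{par} only where $f>k$. So we may decrease $t_0$, independently of $j$, so that on $[0,t_0]$ we have $f\le2$, and $u$ is bounded in $W^{2,4}$ and $C^1$-close to its initial value. Then $q=|A|^2+\Ric(\nu,\nu)$ is bounded in $L^2$, and $q\ge2+\Ric(\nu,\nu)\ge c$ over the support of $\varphi$. Moreover,
\begin{equation*}
\partial_tH=\Delta\cH+q(\cH-\hbar),\qquad H-2\le\cH\le C\sqrt{H-2}.
\end{equation*}
In particular $\int(H-2)\,d\mu$ has a bounded time derivative. Decreasing $t_0$ again, we get $\hbar\ge c$.

Let $\varsigma=\varsigma(x)\not\equiv0$ be a cutoff function supported where $\varphi=1$, and let $J(t)=\int\varsigma^4(H-2)\,d\mu$. As $H$ is bounded, $|\Delta\varsigma^4|\le C\varsigma^2$. Integration by parts and the Cauchy-Schwarz inequality give
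\begin{equation*}
J'\le C\sqrt J-\hbar\int\varsigma^4q\,d\mu\le C\sqrt J-c .
\end{equation*}
Since $J(0)\le C/j$, for large $j$ the function $J$ vanishes before $t_0$. This contradicts $\cH>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} N.~D. Alikakos, A. Freire, \emph{The normalized mean curvature flow for a small bubble in a Riemannian manifold}, J. Differential Geom. 64 (2003).

\bibitem{AMS} L. Andersson, M. Mars, W. Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. 12 (2008).

\bibitem{ACW} B. Andrews, X. Chen, Y. Wei, \emph{Volume preserving flow and Alexandrov-Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. 23 (2021).

\bibitem{AS} D.~G. Aronson, J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967).

\bibitem{BP} M.~C. Bertini, G. Pipoli, \emph{Volume preserving non homogeneous mean curvature flow in hyperbolic space}, arXiv:1612.05288.

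\bibitem{BS} M.~C. Bertini, C. Sinestrari, \emph{Volume preserving non homogeneous mean curvature flow of convex hypersurfaces}, arXiv:1610.07436.

\bibitem{Br} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013).

\bibitem{CM} E. Cabezas-Rivas, V. Miquel, \emph{Volume preserving mean curvature flow in the hyperbolic space}, Indiana Univ. Math. J. 56 (2007).

\bibitem{CCS} C. Cederbaum, J. Cortier, A. Sakovich, \emph{On the center of mass of asymptotically hyperbolic initial data sets}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{CS} C. Cederbaum, A. Sakovich, \emph{On center of mass and foliations by constant spacetime mean curvature surfaces for isolated systems in General Relativity}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{CH} P.~T. Chru\'sciel, M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003).

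\bibitem{DS} M. Dahl, A. Sakovich, \emph{A density theorem for asymptotically hyperbolic initial data satisfying the dominant energy condition}, arXiv:1502.07487.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{He} M. Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{HY} G. Huisken, S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. 124 (1996).

\bibitem{KW1} K. Kr\"oncke, M. Wolff, \emph{Foliations of asymptotically Schwarzschildean lightcones by surfaces of constant spacetime mean curvature}, arXiv:2412.17563.

\bibitem{KW2} K. Kr\"oncke, M. Wolff, \emph{On the uniqueness of surfaces of constant spacetime mean curvature in asymptotically Schwarzschildean lightcones}, arXiv:2607.11411.

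\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Lu} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{LVV} J.~O. Lye, B. Vertman, M.~G. Vitti, \emph{Generalized Yamabe flows}, arXiv:2412.02593.

\bibitem{Me} J. Metzger, \emph{Foliations of asymptotically flat 3-manifolds by 2-surfaces of prescribed mean curvature}, J. Differential Geom. 77 (2007).

\bibitem{Ne} C. Nerz, \emph{Existence and uniqueness of constant mean curvature foliations of general asymptotically hyperbolic 3-manifolds}, arXiv:1608.03742.

\bibitem{NT1} A. Neves, G. Tian, \emph{Existence and uniqueness of constant mean curvature foliation of asymptotically hyperbolic 3-manifolds}, Geom. Funct. Anal. 19 (2009).

\bibitem{NT2} A. Neves, G. Tian, \emph{Existence and uniqueness of constant mean curvature foliation of asymptotically hyperbolic 3-manifolds II}, J. Reine Angew. Math. 641 (2010).

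\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971).

\bibitem{Ri} R. Rigger, \emph{The foliation of asymptotically hyperbolic manifolds by surfaces of constant mean curvature (including the evolution equations and estimates)}, Manuscripta Math. 113 (2004).

\bibitem{T1} J. Tenan, \emph{Volume preserving spacetime mean curvature flow and foliations of initial data sets}, arXiv:2407.12971.

\bibitem{T2} J. Tenan, \emph{Foliations by constant spacetime mean curvature surfaces for asymptotically hyperboloidal initial data sets}, arXiv:2607.02244.

\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss-Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Wo} M. Wolff, \emph{Ricci flow on surfaces along the standard lightcone in the $3+1$-Minkowski spacetime}, arXiv:2206.02621.

\bibitem{Ye} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994).

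\end{thebibliography}

\end{document}
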